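\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact connective constants of small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of self-avoiding walks (SAW's) on rewired lattices is calculated exactly in the limit of large networks. For any rewiring probability $p$, the connective constant $\mu$ is given by a closed formula involving only the walk and polygon generating functions of the regular lattice. We prove that $\mu$ is analytic and strictly increasing for $p>0$, and equals $[z+\sqrt{z(z-1)}]/2$ at $p=1$, $z$ being the coordination number. The law $\mu=\mu_0+ap$, proposed for small $p$ irrespective of the lattice, requires a mean-field divergence of the lattice susceptibility. It holds for the ring with $z=4$, where $a=7.371$, and in five or more dimensions. A susceptibility exponent $\gamma>1$ gives instead $\mu-\mu_0\sim p^{1/\gamma}$. For the honeycomb lattice, recent rigorous estimates yield $\mu-\mu_0\ge p^{16/17+o(1)}$, so that the linear law fails in two dimensions. A crossover function explains why short walks do not reveal this failure.
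\end{abstract}

\maketitle

\section{Introduction}

Many social, biological and technological networks combine a well-defined local neighborhood with short distances between any two nodes \cite{ab}. The standard model for this combination is due to Watts and Strogatz \cite{ws}. It consists of a regular lattice in which a fraction $p$ of the bonds has been turned into random shortcuts.

Even a few shortcuts change the cooperative phenomena taking place on the lattice \cite{dgm}. For percolation, the threshold is displaced by an amount fixed by the mean cluster size of the substrate \cite{njz}. For systems with a thermal transition, Hastings \cite{ha} argued that weak long-range couplings shift the critical temperature as $p^{1/\gamma}$, where $\gamma$ is the susceptibility exponent of the regular lattice.

The large-scale structure of a network can also be probed with self-avoiding walks (SAW's), whose number grows exponentially with their length \cite{ms}. The growth rate $\mu$ is the connective constant. Herrero and Saboy\'a \cite{hs} obtained it for rewired rings and square lattices by counting walks of up to 21 steps. They found that $\mu$ rises with $p$, and concluded that
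\begin{equation}
\mu=\mu_0+ap \qquad (p\ll1)
\label{lin}
\end{equation}
whatever the dimension of the lattice. They also gave an approximate calculation, which follows the simulations for $p\lesssim0.2$. Later work has dealt with scale-free networks and kinetic-growth walks \cite{he}. As far as we know, neither an exact expression for $\mu(p)$ nor a proof or disproof of Eq.~(\ref{lin}) has been given.

Here we solve this problem exactly in terms of the regular lattice, for all $p$. The method is related to the enumeration of SAW's on free products of graphs by Gilch and M\"uller \cite{gm}. For rewired networks one must also account for the fact that every shortcut removes a bond at one of its ends. The solution gives a necessary and sufficient condition for Eq.~(\ref{lin}), and shows that this law is not general. In its place we find, for SAW's, the power $1/\gamma$ anticipated for other models in Refs.~\cite{njz,ha}.

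The article runs as follows. Sec.~II introduces the networks and the generating functions. The exact solution is derived in Sec.~III, and its behavior for small $p$ is analyzed in Sec.~IV. Sec.~V summarizes the results. Three appendices contain the longer derivations.

\section{Basic definitions}

We consider an infinite connected lattice whose sites are all equivalent (vertex transitive), with coordination number $z\ge3$. Let $u_n^0$ be the number of $n$-step SAW's from a given site, and $v_n$ the number of those ending next to that site. The connective constant of the lattice is $\mu_0=\lim (u_n^0)^{1/n}$, and $u_n^0\ge\mu_0^n$ for all $n$ \cite{ms}. We define
\begin{equation}
\chi(t)=\sum_{n\ge0}u_n^0t^n ,\qquad \Pi(t)=\sum_{n\ge2}v_nt^n .
\end{equation}
The function $\chi$ is the susceptibility, and $\Pi$ counts rooted oriented polygons. Both converge for $t<t_c=1/\mu_0$. With $\epsilon=1-\mu_0t$, one has $0\le\Pi\le\chi$ and $\chi\ge1/\epsilon$. On hypercubic lattices with $d\ge2$ it is known that $v_n/u_n^0\to0$ \cite{dghm}, so that $\Pi/\chi\to0$ as $\epsilon\to0$.

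The networks are built from a periodic, vertex-transitive version of the lattice with $N$ sites. Each bond is independently left in place with probability $1-p$. Otherwise it becomes a shortcut. One of its ends, chosen with probability $1/2$, stays on its site and will be called the {\em anchor}. The other end is moved to a site drawn uniformly from the whole network.

As in Ref.~\cite{hs}, we average the number of $n$-step SAW's over the starting sites. We call this average $\bar u_n$, and set
\begin{equation}
u_n=\lim_{N\to\infty}\langle\bar u_n\rangle ,\qquad
\mu=\lim_{n\to\infty}\frac{u_n}{u_{n-1}} ,
\label{def}
\end{equation}
where $\langle\ \rangle$ is the mean over networks. Both limits will be shown to exist. Moreover, $\bar u_n\to u_n$ in probability (Appendix~A).

The simulations of Ref.~\cite{hs} excluded self-links, double links, and isolated sites. The first two restrictions do not change the limit of $\bar u_n$. The third concerns a fraction at most $(p/2)^z$ of the sites, and we leave it out, as was done in the analytical part of that work. Appendix~A shows that the failure of Eq.~(\ref{lin}) found below persists when it is imposed.

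\section{Exact solution}

An $n$-step SAW containing $j$ shortcuts consists of $j+1$ lattice SAW's, or {\em segments}, with $n-j$ steps in all. A segment may be a single site. Each shortcut is anchored at one of the two segment ends that it joins. At that end we mark the lattice bond from which the shortcut originated.

A marked bond cannot be a step of its segment. If both ends of a segment are marked, the two bonds must differ, since a bond has only one anchor and no link is traversed twice. A segment with at least one step thus has $z-1$ choices at each marked end. One pair of choices is lost when the segment has two or more steps and its ends are neighbors. A single site has $z$ choices for one mark and $z(z-1)$ for two. Hence the generating functions of segments with zero, one, and two specified ends marked are
\begin{equation}
\begin{split}
G_0&=\chi ,\qquad G_1=(z-1)\chi+1 ,\\
G_2&=(z-1)^2\chi+z-1-\Pi .
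\end{split}
\label{G}
\end{equation}

We call a {\em route} any list of $j+1$ segments with exactly one mark at each of the $j$ junctions. Every SAW on the network determines one route. Conversely, suppose that no two segments of a route share a site or a marked bond. The route is then realized as a SAW with probability
\begin{equation}
(1-p)^{n-j}\left(\frac{p}{2N}\right)^j ,
\label{prob}
\end{equation}
because it prescribes the fates of $n$ different bonds. All other routes have probability zero.

Let us first assign the weight (\ref{prob}) to all routes, taking $N$ so large that the periodic and infinite lattices agree within distance $n+1$ of a site. The $N^{j+1}$ choices of initial sites for the segments cancel the factor $N^{-j}$ and the $1/N$ of the site average. The result is independent of $N$, and we denote it by $u_n$.

To bound the error, choose the segments independently and uniformly among those of given lengths and marked ends. By transitivity, two specified sites of different segments coincide or are neighbors with probability $(z+1)/N$. A route can have probability zero only if this happens for one of at most $n(n+1)/2$ pairs. Therefore
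\begin{equation}
1-\frac{(z+1)n(n+1)}{2N}\le\frac{\langle\bar u_n\rangle}{u_n}\le1 ,
\end{equation}
which proves the first limit in Eq.~(\ref{def}).

We now sum over routes to find $U(x)=\sum_nu_nx^n$. A lattice step has weight $t=(1-p)x$, and a shortcut has weight $s=px/2$. Labeling unmarked ends by 0 and marked ends by 1, segments and junctions are described by
\begin{equation}
{\bf G}=\begin{pmatrix}G_0&G_1\\G_1&G_2\end{pmatrix},\qquad
{\bf J}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The two ends of the whole walk are unmarked, so that
\begin{equation}
U=\sum_{j\ge0}s^j\,[{\bf G}({\bf JG})^j]_{00}
=\frac{G_0}{(1-sG_1)^2-s^2G_0G_2} ,
\label{U}
\end{equation}
with the $G_i$ evaluated at $t$. This determines every $u_n$. For example, $u_1=z$ and $u_2=z(z-1)+zp-zp^2/4$.

For the large-$n$ behavior we take $p>0$ and introduce
\begin{equation}
\Phi(t)=G_1+\sqrt{G_0G_2} .
\end{equation}
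Equation~(\ref{G}) gives
\begin{equation}
G_0G_2<G_1^2 ,\qquad (z-1)\chi<\Phi<2z\chi .
\label{bounds}
\end{equation}
The product $s\Phi(t)$ increases with $x$ from zero to infinity, and thus equals 1 at a unique point $x^*$, where $t<t_c$. We rewrite Eq.~(\ref{U}) as
\begin{equation}
U=\frac{G_0}{(1-sG_1)(1-K)} ,\quad
K=sG_1+\frac{s^2G_0G_2}{1-sG_1} .
\end{equation}
Since $sG_1<1$ at $x^*$, the series $G_0$, $(1-sG_1)^{-1}$, and $K$ converge in a disk of radius larger than $x^*$. The coefficients of $K$ are nonnegative, that of $x$ is positive, and $K(x^*)=1$. Consequently $x^*$ is the only zero of $1-K$ with $|x|\le x^*$, and it is simple. It follows that
\begin{equation}
u_n=C\mu^n\,[1+O(\theta^n)] ,\qquad \mu=1/x^* ,
\label{asym}
\end{equation}
where $C>0$ and $\theta<1$ depend on $p$ and on the lattice. This proves the second limit in Eq.~(\ref{def}).

The condition $s\Phi=1$ reads $\mu=p\Phi(t)/2$, with $t=(1-p)/\mu$. Solving for $p$ and $\mu$, we arrive at our main result:
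\begin{equation}
p=\frac{2}{2+t\Phi(t)} ,\qquad
\frac1\mu=t+\frac{2}{\Phi(t)} .
\label{main}
\end{equation}
As $t$ goes from 0 to $t_c$, $p$ decreases from 1 to 0 with nonzero derivative. Hence Eq.~(\ref{main}) gives the whole curve $\mu(p)$. This curve is analytic for $0<p\le1$ and tends to $\mu_0$ as $p\to0$.

The rise of $\mu$ observed in Ref.~\cite{hs} can now be proved. The derivative $G_i'$ counts segments with one step singled out. We cut the segment at that step, regard the cut bond as a mark on the first piece, and drop all constraints between the pieces. For $G_1$ we place the original mark at the start of the segment. This gives
\begin{equation}
G_0'\le G_1G_0 ,\quad G_1'\le G_2G_0 ,\quad G_2'\le G_2G_1 .
\end{equation}
Together with the first inequality in Eq.~(\ref{bounds}), these imply
\begin{equation}
\Phi'\le G_0G_2+G_1\sqrt{G_0G_2}<\tfrac12\Phi^2 .
\end{equation}
Thus $1/\mu$ increases with $t$ in Eq.~(\ref{main}), and $\mu$ is strictly increasing in $p$ on every lattice.

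At $t=0$ one has $G_0=1$, $G_1=z$, and $G_2=z(z-1)$. For complete rewiring we obtain
\begin{equation}
\mu(1)=\tfrac12\left[z+\sqrt{z(z-1)}\right] ,
\label{one}
\end{equation}
which depends on the lattice only through $z$. It gives 5.739 for $z=6$ and 3.732 for $z=4$, whereas the approximation of Ref.~\cite{hs} gives $\mu=z$. The simulated values were 5.73 for $z=6$, and 3.69 and 3.70 for $z=4$, all $\pm0.01$. The small difference left for $z=4$ presumably comes from the exclusion of isolated sites.

In the original rule of Watts and Strogatz, each site anchors exactly $z/2$ links at $p=1$. The same counting then applies with $s=x$, $G_0=1$, $G_1=z/2$, and $G_2=(z/2)(z/2-1)$. It yields $\mu=[z+\sqrt{z(z-2)}]/2$. This is further from the Poissonian value $z$ than Eq.~(\ref{one}), as Herrero and Saboy\'a expected.

\section{Small rewiring probability}

We now turn to the shift $\Delta\mu=\mu-\mu_0$. The relations $\mu t=1-p$ and $\mu=p\Phi/2$ give the exact identity
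\begin{equation}
\Delta\mu=\mu\epsilon-\mu_0p=p\left(\tfrac12\epsilon\,\Phi-\mu_0\right) .
\label{shift}
\end{equation}
Therefore $\Delta\mu/p$ has a finite limit as $p\to0$ if and only if $\epsilon\Phi$ has one as $\epsilon\to0$. By Eq.~(\ref{bounds}), even the weaker statement $\Delta\mu=O(p)$ is equivalent to the mean-field bound $\chi=O(1/\epsilon)$.

When $\Pi/\chi\to0$ we have $\Phi\sim2(z-1)\chi$. The linear law then holds precisely when $\chi\sim A/\epsilon$, and its slope is
\begin{equation}
a=(z-1)A-\mu_0 .
\label{slope}
\end{equation}
The first term is the gain due to the shortcuts, and the second is the loss due to the removed bonds. Hara and Slade \cite{hasl} proved that $u_n^0\sim A\mu_0^n$ on hypercubic lattices with $d\ge5$. This establishes Eqs.~(\ref{lin}) and (\ref{slope}) in those dimensions.

For one-dimensional lattices $\chi$ can be found by matrix methods \cite{aj}. For the ring with $z=4$ one has (see Appendix~B)
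\begin{equation}
\begin{split}
\chi&=\frac{2(1-t+t^2)^2}{(1-t)^2(1-2t-t^3)}-1 ,\\
\Pi&=\frac{2t^2(3-2t)}{(1-t)^2} .
\end{split}
\label{ring}
\end{equation}
Equation~(\ref{main}) then gives $\mu(p)$ as an explicit algebraic curve. Here $\mu_0=2.20557$ is the real root of $\mu_0^3=2\mu_0^2+1$, and $A=3.19217$. The linear law is valid, with $a=7.371$ instead of the approximate value 7.6 of Ref.~\cite{hs}.

The behavior is different when $\chi$ diverges faster than $1/\epsilon$. By Eq.~(\ref{bounds}), $p\chi$ stays between two positive constants as $p\to0$. Combining this with Eq.~(\ref{shift}), we find for any $\gamma>1$ that
\begin{equation}
\chi=\epsilon^{-\gamma+o(1)}
\quad\Longleftrightarrow\quad
\Delta\mu=p^{1/\gamma+o(1)} .
\label{equiv}
\end{equation}
If $\chi\sim A\epsilon^{-\gamma}$ and $\Pi/\chi\to0$, the amplitude is also determined:
\begin{equation}
\Delta\mu\sim\mu_0(\kappa p)^{1/\gamma} ,\qquad
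\kappa=\frac{(z-1)A}{\mu_0} .
\label{power}
\end{equation}
For the square lattice the accepted values are $\gamma=43/32$ \cite{ni}, $\mu_0=2.63816$, and $A/\Gamma(\gamma)=1.1770$ \cite{je}. They give $\kappa=1.19$ and
\begin{equation}
\Delta\mu\sim3.01\,p^{32/43} .
\label{square}
\end{equation}
For the cubic lattice, $\gamma=1.15695$ \cite{cl} gives the power 0.864. In four dimensions the predicted form $\chi\propto\epsilon^{-1}|\ln\epsilon|^{1/4}$ \cite{ms} gives $\Delta\mu\propto p|\ln p|^{1/4}$.

These three laws depend on lattice asymptotics that we do not prove. For the honeycomb lattice no conjectured exponent is needed. In Appendix~C we deduce from Refs.~\cite{dcs,strip,nest,mass} that $\chi\ge\epsilon^{-17/16+o(1)}$. Since $p\chi$ is bounded, this implies $\epsilon\ge p^{16/17+o(1)}$, and Eq.~(\ref{shift}) gives
\begin{equation}
\Delta\mu\ge p^{16/17+o(1)} \qquad \text{(honeycomb)} .
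\label{honey}
\end{equation}
In particular $\Delta\mu/p\to\infty$. Equation~(\ref{lin}) is thus false for this two-dimensional lattice, for any value of $a$.

It remains to explain why an exponent $0.99\pm0.03$ was measured on the square lattice \cite{hs}. For fixed $n$, $u_n$ is a polynomial in $p$. The ratio $u_n/u_{n-1}$ is therefore linear at small $p$ on every lattice, and the limits $p\to0$ and $n\to\infty$ need not commute.

To describe the crossover, assume that $u_n^0\sim An^{\gamma-1}\mu_0^n/\Gamma(\gamma)$ with $\gamma>1$, and that $v_n/u_n^0\to0$. Let $n\to\infty$ with $y=\kappa pn^\gamma$ fixed, so that $(1-p)^n\to1$. The term of Eq.~(\ref{U}) with $j$ shortcuts contains $2^j$ choices of anchors. Each is a convolution of $j+1$ sequences asymptotically proportional to $u_n^0$, with a total factor $(z-1)^j$. The contribution of this term to $u_n$ is then asymptotic to
\begin{equation}
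[(z-1)p]^j\,\frac{A^{j+1}n^{(j+1)\gamma-1}\mu_0^{n-j}}{\Gamma[(j+1)\gamma]} .
\end{equation}
The coefficients of each $G_i$ are at most a constant times those of $(1-\mu_0t)^{-\gamma}$. Hence the $j$th contribution to $u_n/u_n^0$ is at most $M^{j+1}y^j/\Gamma[(j+1)\gamma]$, with $M$ independent of $n$ and $j$. We may therefore sum the limits, and obtain the Mittag-Leffler function
\begin{equation}
\frac{u_n}{u_n^0}\longrightarrow
\Gamma(\gamma)\sum_{j\ge0}\frac{y^j}{\Gamma[(j+1)\gamma]} .
\label{ml}
\end{equation}
The exponential growth that defines $\mu$ sets in only for $y\gg1$. For the square lattice and $n=21$ one has $y\approx71p$. The whole range $p\lesssim0.01$ fitted in Ref.~\cite{hs} has $y<1$, where Eq.~(\ref{ml}) is close to linear in $p$.

\section{Conclusions}

The mean number of SAW's on a large rewired lattice is given exactly by Eq.~(\ref{U}), and the connective constant by Eq.~(\ref{main}). For every $p>0$ the growth is purely exponential, and $\mu$ increases analytically up to the value (\ref{one}). These results hold on any vertex-transitive lattice and involve no assumption about its critical behavior.

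The dependence on small $p$ is controlled by the divergence of the lattice susceptibility, and so it changes with the dimension. The linear law is proved for the ring with $z=4$ and for hypercubic lattices with $d\ge5$. It is disproved for the honeycomb lattice, by an argument that uses the recent preprints \cite{strip,nest,mass}.

For the square lattice, Eq.~(\ref{square}) remains conditional on the accepted exponent and amplitude. Equation~(\ref{equiv}) shows that proving the power $32/43$ is equivalent to proving $\gamma=43/32$. Testing it numerically requires walks much longer than $p^{-32/43}$.

\appendix

\section{Fluctuations and restricted rewiring}

Let $n$ be fixed, and let $m$ be the largest connectivity in the network. Each connectivity is at most $z$ plus a binomial variable of mean at most $z/2$. The moments of $m$ are thus bounded by powers of $\ln N$. At most $2nm^{n-1}$ walks use a given link, so changing the fate of one bond changes $\bar u_n$ by $O(m^{n-1}/N)$. The Efron-Stein inequality \cite{es} then bounds the variance of $\bar u_n$ by $N^{-1}$ times a power of $\ln N$. Hence $\bar u_n\to u_n$ in probability.

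To exclude self-links and double links, one redraws a target whenever it is forbidden. While $m=O(\ln N)$, a first draw is forbidden with probability $O(N^{-1}\ln N)$, and no site is selected with probability above $2/N$. With probability tending to one, $m$ remains $O(\ln N)$ and at most $\ln^2N$ links are redrawn. By the preceding estimate the limit of $\bar u_n$ is unchanged.

To exclude isolated sites, suppose that a move is refused whenever it would leave a site without links. This can happen only if all $z$ bonds of that site were selected to be detached from it. Consider a route whose segments are more than four lattice spacings apart, and condition on the selections that it prescribes. The site abandoned by one of its shortcuts has $z-1\ge2$ other bonds. At most one of them is marked in the route, so another is either a step of the route or unconstrained. That bond is selected to be detached from the site with probability at most $p/2$.

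The shortcuts anchored on a segment with $i\le2$ marks are thus all accepted with probability at least $1-ip/2\ge(1-p)^i$. These sufficient events are independent for different segments. For $N\to\infty$, the mean number of SAW's is therefore at least the coefficient of Eq.~(\ref{U}) with $s$ replaced by $(1-p)s$. Its growth rate is at least the solution $\mu'$ of
\begin{equation}
\mu'=\tfrac12p(1-p)\Phi(t) ,\qquad t=(1-p)/\mu' .
\end{equation}
Again $p\chi$ is bounded as $p\to0$, and $\mu'-\mu_0=\mu'\epsilon-\mu_0p$. So $\mu'$ also satisfies Eq.~(\ref{honey}).

\section{Walks on the ring with $z=4$}

The infinite lattice consists of the integers, with steps $\pm1$ and $\pm2$. Its SAW's were counted by Filmus \cite{fi}. We give a short derivation that also provides $\Pi$.

Suppose that the leftmost site of a walk, say 0, is not one of its ends. It is then joined to sites 1 and 2. The branch at 1 can continue only to 3, after which the branch at 2 can continue only to 4, and so on until the trailing branch ends. This produces a unique hairpin of $k\ge2$ bonds filling the sites $0,\dots,k$. The rest of the walk lies to the right of $k$.

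The same argument shows that there is one polygon of each length $\ell\ge3$, up to translation. Hence $\Pi=\sum_{\ell\ge3}2\ell t^{\ell-1}$.

Let $W$ count the walks that start at their leftmost site, including the empty one. Separating the walks according to whether the leftmost site is an end, we have
\begin{equation}
\chi=1+2(W-1)+\frac{2t^2}{1-t}\,W .
\end{equation}
A nonempty walk counted by $W$ and starting at 0 is of one of three kinds:

1) It steps to 1 or 2 and then stays to the right of that site. These walks contribute $2tW$.

2) It steps to 2 and later passes through 1. It must then begin as $0,2,1,3$, and these walks contribute $t^3W$.

3) It steps to 2 and ends at 1. It is then a polygon with one bond removed, and these walks contribute $t^2/(1-t)$.

Thus $(1-2t-t^3)W=1+t^2/(1-t)$, and Eq.~(\ref{ring}) follows.

\section{Walks on the honeycomb lattice}

Here we derive the bound on $\chi$ used in Eq.~(\ref{honey}). It is an auxiliary estimate on the regular lattice, for which we claim no priority. The cancellation employed is that of Duminil-Copin and Smirnov \cite{dcs}. Its connection with nested polygons appears in Ref.~\cite{nest}, and the insertion of a bridge between two remainders is used in Ref.~\cite{ren}.

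We view the lattice as the dual of a triangular tiling of unit side, with one family of lines horizontal. A {\em port} is a point where a bond crosses a horizontal line. All ports are translates of each other. One has $t_c=1/[2\cos(\pi/8)]$ \cite{dcs}, and paths and polygons will carry a weight $t_c$ per visited site.

A {\em bridge} of height $h$ is a SAW from a fixed port to any port $h$ lines higher, with all its sites between those two lines. A {\em nest} is a possibly empty set of disjoint polygons enclosing a fixed face $f$, with an extra factor 2 per polygon. We use three known results:

(i) The bridges of height $h$ have total weight $O(h^{-1/4})$ \cite{strip}.

(ii) The nests whose polygons have diameter at most $r$ have total weight $r^{1/12+o(1)}$ \cite{nest}.

(iii) The quantity $u_n^0t_c^n$ is bounded by a fixed power of $n$. For all $\delta,k>0$, the fraction of $n$-step SAW's with diameter below $n^{3/4-\delta}$ is $O(n^{-k})$ \cite{mass}.

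We first estimate the weight of the walks leaving a domain. Let $o$ be a site of $f$. Let $D$ be a finite set of sites containing $o$, such that the sites inside any polygon of $D$ also belong to $D$. Grow a walk from $o$ without immediate reversals, and stop it when it leaves $D$ or hits an earlier site. Give it a factor $t_ce^{\pm i\pi/8}$ for each left or right turn. Since $2t_c\cos(\pi/8)=1$, each extension conserves the total weight. The stopped walks therefore have total weight 3, the number of first steps. They are of three kinds:

1) Walks that leave $D$. We call their sum $F(D)$.

2) Walks that return to $o$ along a polygon $P$ with $|P|$ sites. The net number of left turns around a polygon is $\pm6$, and omitting the turn at $o$ leaves $\pm5$ or $\pm7$. The two orientations add up to $-\beta_Pt_c^{|P|}$, with $\beta_P\ge2\sin(\pi/8)/t_c=\sqrt2$.

3) Walks made of a tail followed by a polygon $P$ not passing through $o$. The turn at the junction is opposite to that of the polygon itself. The net number of left turns on $P$ is thus $\pm4$ if the tail is outside $P$, and $\pm8$ if it is inside. In the first case the two orientations cancel. In the second they add up to $-2t_c^{|P|}$, and the tails sum to $F(D_P)$, where $D_P$ is the set of sites strictly inside $P$.

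Collecting these terms, with $P$ running over the polygons of $D$, we get
\begin{equation}
F(D)=3+\sum_{P\ni o}\beta_Pt_c^{|P|}
+2\sum_{P:\,o\in D_P}t_c^{|P|}F(D_P) .
\label{F}
\end{equation}
Let $Z(D)$ be the weight of the nests in $D$. A polygon enclosing $f$ either has $o$ inside it or passes through $o$. In the latter case no further polygon of the nest fits within it. Removing the outermost polygon gives
\begin{equation}
Z(D)\le1+2\sum_{P\ni o}t_c^{|P|}
+2\sum_{P:\,o\in D_P}t_c^{|P|}Z(D_P) .
\end{equation}
By induction on the size of $D$, comparison with Eq.~(\ref{F}) shows that $F(D)$ is real and $F(D)\ge Z(D)/\sqrt2$.

Now let $o$ be the center of an upward-pointing tile. Take for $D$ the concentric triangle of side $3h+1$. It contains every polygon enclosing $f$ whose diameter is below a fixed multiple of $h$. We drop the phases in $F(D)$ and use the threefold symmetry and (ii). The walks from $o$ that leave through the base then have weight at least $h^{1/12+o(1)}$.

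Reversed and translated, these become {\em half-plane walks}, which start at a fixed port and stay above its line. Different values of $h$ give different final heights. Summing over $h\le(r-1)/3$, we find that the half-plane walks staying within distance $r$ of their port have weight
\begin{equation}
H\ge r^{13/12+o(1)} .
\end{equation}

Cut each of these walks at the highest line that it crosses exactly once, or at its initial port if there is none. The first part is a possibly empty bridge within distance $r$ of its initial port. The second is a {\em remainder}, that is, a half-plane walk within distance $2r$ of its port that crosses no higher line exactly once. Let $B$ and $R$ be the total weights of all such bridges and remainders. Then $H\le BR$, and $B=O(r^{3/4})$ by (i).

Next attach one remainder on top of such a bridge, and another one, rotated by $\pi$, below it. The result is a SAW of diameter at most $6r$. Its lowest and highest singly crossed lines identify the three pieces, so different choices give walks that are not translates of each other. Let $\chi_{6r}$ be the part of the series $\chi(t_c)$ due to walks of diameter at most $6r$. Allowing for the two sublattices, we obtain
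\begin{equation}
2\chi_{6r}\ge BR^2\ge H^2/B\ge r^{17/12+o(1)} .
\end{equation}

Finally, fix $\delta>0$. By (iii), with $k$ large enough, the walks with more than $r^{4/3+\delta}$ steps contribute a bounded amount to $\chi_{6r}$. Choose $r$ so that $r^{4/3+\delta}=1/\epsilon$. On replacing $t_c$ by $t=(1-\epsilon)t_c$, each of the other walks loses at most a constant factor. Hence $\chi(t)\ge r^{17/12+o(1)}$, and since $\delta$ is arbitrary,
\begin{equation}
\chi(t)\ge\epsilon^{-17/16+o(1)} .
\end{equation}

\end{document}
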